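\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\rest}{{\restriction}}
\newcommand{\imp}[2]{\textnormal{(#1)} $\Longrightarrow$ \textnormal{(#2)}.}

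\begin{document}

\title{Generic amalgams and generic orbits in the Gurarij space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gurarij space ; amalgam ; isolated type ; atomic model ; generic orbit ; Baire category}
\subjclass[2020]{46B04 ; 03C66 ; 54E52}

\begin{abstract}
  Ben Yaacov and Henson proved that the isometric embeddings of a separable Banach space $E$ in the Gurarij space have a dense $G_\delta$ orbit when the isolated types over $E$ are dense, and only meagre orbits when they are not.
  We give a short proof from the definition of the Gurarij space, with no back-and-forth construction and no types in infinitely many variables.
  It rests on two observations: a generic amalgam of two separable atomic Gurarij spaces identifies them, and the atomic embeddings are the common points of continuity of countably many maps.
  We also shorten the proof of their description of the isolated types, using the fact that the convex conjugate of a type is one of its realisations.
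\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The separable Gurarij space $\bG$ was constructed in \cite{Gur66}, and ten years later Lusky \cite{Lus76} showed that its defining property determines it up to linear isometry.
Lusky also indicated that the group $\Aut(\bG)$ of its linear isometries is transitive on the smooth points of the unit sphere, which form a dense $G_\delta$ set.
A unit vector is the same thing as an embedding of the line.
Ben Yaacov and Henson \cite{BH17} replaced the line with an arbitrary separable Banach space $E$, and studied the action of $\Aut(\bG)$ on the space $\Emb(E,\bG)$ of isometric embeddings.

Their main theorem is a dichotomy \cite[Corollary~2.10 and Theorem~2.16]{BH17}.
Either the isolated $1$-types over $E$ are dense, in which case so are the isolated $n$-types, and the embeddings over which $\bG$ is atomic form one dense $G_\delta$ orbit; or there is no such embedding, and every orbit is meagre.
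It is accompanied by a description of the isolated $1$-types in terms of convex analysis \cite[Theorem~5.7]{BH17}.
We know of no other proof of either result.
This note has two aims:
\begin{itemize}
\item To prove the dichotomy, in full, without first developing the model theory of $\bG$ (Theorem~\ref{thm:Main}).
\item To prove the description of the isolated types, in full, without first developing a calculus of convex conjugates (Theorem~\ref{thm:Isolated}).
\end{itemize}
Beyond the existence of $\bG$ we use only textbook results, namely the theorems of Baire, Tychonoff, Hahn--Banach, Banach--Alaoglu and Dini.
The examples and the type counting in \cite[Sections~6 and~7]{BH17} are not revisited.

\medskip

Section~\ref{sec:Types} contains the definitions and two elementary lemmas, a reduction to one variable and Henson's amalgamation formula.
Both are in \cite[Lemmas~2.15 and~1.6]{BH17}, and we include their proofs.

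In Section~\ref{sec:Gurarij} we show that a separable Gurarij space atomic over $E$ is unique.
In \cite[Theorems~2.5 and~2.6]{BH17} this takes a construction of Cauchy sequences, iterated inside an approximate back-and-forth.
The proofs for $E=0$ by Kubiś and Solecki \cite{KS13} and by Ben Yaacov \cite{Ben15} also go back and forth.
We check instead that certain open subsets of a compact space of amalgams are dense, which takes a single approximation.
The model for this is the approach of Burton and Rothstein to Ornstein's theorem, where an isomorphism is found as a generic joining (see \cite{BKS00}).
The space of amalgams is a linear counterpart of the spaces of bi-Katětov functions of \cite{Usp08,Ben15}.

In Section~\ref{sec:Orbits} we prove the dichotomy.
The map sending an embedding and a vector to the type of the vector is open, and this turns isolation of types into continuity of maps on $\Emb(E,\bG)$.
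What remains is elementary reasoning about points of continuity.
It replaces the topometric study of type spaces in \cite[Lemmas~1.16--1.19]{BH17}, as well as the construction of generic Gurarij spaces from types in infinitely many variables and the resulting Omitting Types Theorem \cite[Lemma~2.11 and Theorem~2.12]{BH17}.
Our use of small open sets is in the spirit of the general criteria for co-meagre orbits due to Rosendal and to Ben Yaacov and Melleray (see \cite{BM22}), although we do not need those criteria.

In Section~\ref{sec:Conjugate} we observe that the conjugate of a $1$-type, regarded as a bounded function on the dual ball, realises that type.
In Section~\ref{sec:Isolated} we use this to describe the isolated types.
The outline of that argument is the one in \cite{BH17}, but the observation, together with one subgradient, takes the place of \cite[Lemmas~4.12 and~5.4--5.6]{BH17}.
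These two sections are independent of Sections~\ref{sec:Gurarij} and~\ref{sec:Orbits}.

\medskip

All Banach spaces are real, and all embeddings are linear and isometric.
For $t \in \bR^n$ and a tuple $\bar b = (b_i)_{i<n}$ of vectors we write $t\bar b = \sum t_i b_i$ and $\|t\|_1 = \sum |t_i|$.
The standard basis of $\bR^n$ is $(e_i)_{i<n}$.
The closed unit ball $B(E^*)$ of the dual carries the weak$^*$ topology, and $\partial B(E^*)$ is the set of functionals of norm one.

\section{Types and amalgams of Banach spaces}
\label{sec:Types}

\begin{dfn}
  \label{dfn:Type}
  An \emph{$n$-type} over a Banach space $E$ is a semi-norm $\xi$ on $E \oplus \bR^n$ which extends the norm of $E$.
  A tuple $\bar b \in F^n$, where $F \supseteq E$, \emph{realises} the type $\tp(\bar b/E)\colon (a,t) \mapsto \|a + t\bar b\|$.
  The set $\tS_n(E)$ of all $n$-types carries the topology of point-wise convergence, and also the distance
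  \begin{gather*}
    d(\xi,\zeta) = \sup \bigl\{ |\xi(a,t) - \zeta(a,t)| : a \in E,\ \|t\|_1 = 1 \bigr\}.
  \end{gather*}
  A type $\xi$ is \emph{isolated} if every $d$-ball around $\xi$ is a neighbourhood of $\xi$, that is, if $\xi_\alpha \to \xi$ implies $d(\xi_\alpha,\xi) \to 0$.
  The space $F$ is \emph{atomic} over $E$ if all its finite tuples realise isolated types over $E$.
\end{dfn}

Topological terms refer to point-wise convergence unless $d$ is mentioned.
The distance is finite, since $\bigl|\xi(a,t) - \|a\|\bigr| \leq \xi(0,t)$.
Every type $\xi$ is realised in the Hausdorff completion of $(E \oplus \bR^n,\xi)$, which is separable if $E$ is.

\begin{lem}
  \label{lem:OneVariable}
  If $\tp(b/E)$ is isolated for every $b \in F$, then $F$ is atomic over $E$.
  In particular, every Banach space is atomic over $0$.
\end{lem}
\begin{proof}
  Let $\xi_\alpha \to \xi = \tp(\bar b/E)$, and put $u_\alpha(t) = \sup_a |\xi_\alpha(a,t) - \xi(a,t)|$.
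  For fixed $t$, the $1$-types $(a,s) \mapsto \xi_\alpha(a,st)$ converge to the isolated type $\tp(t\bar b/E)$, so $u_\alpha(t) \to 0$.
  Each $u_\alpha$ is Lipschitz for $\|{\cdot}\|_1$ with constant $\max_i \bigl( \xi_\alpha(0,e_i) + \xi(0,e_i) \bigr)$, and these constants are eventually bounded.
  Hence $u_\alpha \to 0$ uniformly on the compact set $\{\|t\|_1 = 1\}$, that is, $d(\xi_\alpha,\xi) \to 0$.

  For the last assertion, $\tS_1(0)$ is $[0,\infty)$ with its usual topology and distance.
\end{proof}

\begin{dfn}
  \label{dfn:Amalgam}
  Let $F$ and $H$ be Banach spaces containing $E$.
  An \emph{amalgam} of $F$ and $H$ over $E$ is a semi-norm $\rho$ on $F \oplus H$ such that $\rho(y,0) = \|y\|$, $\rho(0,z) = \|z\|$ and $\rho(a,a) = 0$ for all $y \in F$, $z \in H$ and $a \in E$.
  We write $\Am_E(F,H)$ for the set of amalgams, with the topology of point-wise convergence.
\end{dfn}

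This is a closed subset of $\prod_{y,z} \bigl[0,\|y\|+\|z\|\bigr]$, so it is compact Hausdorff, and the Baire Category Theorem holds in it.
Let $Z_\rho$ be the Hausdorff completion of $(F \oplus H,\rho)$.
The maps $y \mapsto (y,0)$ and $z \mapsto (0,-z)$ embed $F$ and $H$ in $Z_\rho$ and agree on $E$.
We treat them as inclusions, so that $\rho(y,z)$ is the distance from $y$ to $z$ in $Z_\rho$.

\begin{lem}[Henson]
  \label{lem:Amalgam}
  Let $\bar b \in F^n$, $\bar c \in H^n$ and $r = d\bigl(\tp(\bar b/E),\tp(\bar c/E)\bigr)$.
  Then some $\rho \in \Am_E(F,H)$ satisfies $\rho(b_i,c_i) \leq r$ for all $i<n$.
  In particular (taking $n = r = 0$), amalgams exist.
\end{lem}
\begin{proof}
  Consider the semi-norm
  \begin{gather*}
    \rho(y,z) = \inf_{a \in E,\ t \in \bR^n} \Bigl( \|y - a - t\bar b\| + \|z - a - t\bar c\| + r\|t\|_1 \Bigr).
  \end{gather*}
  Clearly $\rho(a,a) = 0$, $\rho(b_i,c_i) \leq r$ and $\rho(y,0) \leq \|y\|$.
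  By the definition of $r$ and homogeneity we have $\|a + t\bar c\| + r\|t\|_1 \geq \|a + t\bar b\|$, whence $\rho(y,0) \geq \|y\|$.
  Symmetrically, $\rho(0,z) = \|z\|$.
\end{proof}

Together with the triangle inequality, this shows that $d(\xi,\zeta)$ is the least value of $\max_i \|b_i - c_i\|$ over realisations of $\xi$ and $\zeta$ in a common space.
Our distance, and hence our notion of isolation, is therefore that of \cite{BH17}.

\section{Generic amalgams with a Gurarij space}
\label{sec:Gurarij}

\begin{dfn}
  \label{dfn:Gurarij}
  A Banach space $G$, separable or not, is a \emph{Gurarij space} if, whenever $D \subseteq D'$ are finite-dimensional and $\varepsilon > 0$, every embedding $D \to G$ extends to a linear map $T\colon D' \to G$ with $\bigl| \|Ty\| - \|y\| \bigr| \leq \varepsilon\|y\|$ for all $y \in D'$.
\end{dfn}

We use this property only in the following form.

\begin{lem}
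  \label{lem:Approximation}
  Let $G \subseteq Z$ be Banach spaces, with $G$ Gurarij, and let $\bar b \in Z^n$.
  Then there is a net $(\bar b^\alpha)$ in $G^n$ such that $\tp(\bar b^\alpha/G) \to \tp(\bar b/G)$.
\end{lem}
\begin{proof}
  For $\alpha = (D,\varepsilon)$, where $D \subseteq G$ is finite-dimensional, extend the inclusion of $D$ to a map $T$ on $D + \sum \bR b_i$ as in Definition~\ref{dfn:Gurarij}, and put $\bar b^\alpha = T\bar b$.
  Now let $D$ increase and $\varepsilon$ decrease to zero.
\end{proof}

\begin{lem}
  \label{lem:GenericAmalgam}
  Let $F \supseteq E$ be separable and atomic over $E$, and let $G \supseteq E$ be a Gurarij space.
  Then the amalgams $\rho$ such that $F \subseteq G$ in $Z_\rho$ form a dense $G_\delta$ subset of $\Am_E(F,G)$.
\end{lem}
\begin{proof}
  For $y \in F$ and $\varepsilon > 0$, let $U_{y,\varepsilon}$ be the open set of all $\rho$ such that $\rho(y,z) < \varepsilon$ for some $z \in G$.
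  As $G$ is closed in $Z_\rho$, the set in the statement is the intersection of the sets $U_{y,1/k}$, for $k \geq 1$ and $y$ in a countable dense subset of $F$.
  So it suffices to show that $U_{y,\varepsilon}$ is dense.

  Any neighbourhood of a given amalgam $\rho$ contains one of the form
  \begin{gather*}
    V = \bigl\{ \sigma : |\sigma(b_i,c_i) - \rho(b_i,c_i)| < 2\delta \text{ for } i<n \bigr\},
  \end{gather*}
  where $\bar b \in F^n$, $\bar c \in G^n$, $b_0 = y$ and $0 < \delta \leq \varepsilon$.
  Apply Lemma~\ref{lem:Approximation} to $\bar b$ in $Z_\rho$.
  Since $\tp(\bar b/E)$ is isolated, a sufficiently late term $\bar b' \in G^n$ of the net satisfies
  \begin{gather*}
    d\bigl(\tp(\bar b/E),\tp(\bar b'/E)\bigr) < \delta
    \qquad \text{and} \qquad
    \bigl| \|b_i' - c_i\| - \rho(b_i,c_i) \bigr| < \delta \quad \text{for } i<n.
  \end{gather*}
  Lemma~\ref{lem:Amalgam} gives an amalgam $\sigma$ with $\sigma(b_i,b_i') < \delta$ for all $i$.
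  Taking $i = 0$ we see that $\sigma \in U_{y,\varepsilon}$.
  Moreover, $\sigma(b_i,c_i)$ is within $\delta$ of $\|b_i' - c_i\|$, so $\sigma \in V$.
\end{proof}

\begin{thm}
  \label{thm:Embedding}
  Let $F \supseteq E$ be separable and atomic over $E$, and let $G \supseteq E$ be a Gurarij space.
  Let $\bar b \in F^n$ and $\bar c \in G^n$ be possibly empty tuples with $d\bigl(\tp(\bar b/E),\tp(\bar c/E)\bigr) < r$.
  Then there is an embedding $\theta\colon F \to G$, equal to the identity on $E$, such that $\|\theta b_i - c_i\| < r$ for all $i<n$.

  If in addition $F$ is Gurarij, and $G$ is separable and atomic over $E$, then $\theta$ can be chosen onto.
\end{thm}
\begin{proof}
  The open set $\{\rho : \rho(b_i,c_i) < r \text{ for } i<n\}$ is non-empty by Lemma~\ref{lem:Amalgam}.
  By Lemma~\ref{lem:GenericAmalgam} it contains some $\rho$ such that $F \subseteq G$ in $Z_\rho$, and we let $\theta$ be this inclusion.
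  Under the additional hypotheses the condition $G \subseteq F$ also defines a dense $G_\delta$ set, so we may require both.
\end{proof}

When $E = 0$ the atomicity hypotheses are automatic, by Lemma~\ref{lem:OneVariable}.
In particular, the separable Gurarij space $\bG$, which exists by \cite{Gur66}, is unique and contains a copy of every separable Banach space.

\section{Generic orbits}
\label{sec:Orbits}

Fix a separable Banach space $E$ and a countable dense set $C \subseteq \bG$.
Give $X = \Emb(E,\bG)$ and $\Aut(\bG)$ the topology of point-wise convergence.
Evaluation along a dense sequence of $E$ identifies $X$ with a non-empty closed subset of $\bG^\bN$, so $X$ is Polish.
The action of $\Aut(\bG)$ on $X$ by composition is continuous, all the maps involved being isometric.
Its orbits are dense: given $\varphi,\psi \in X$ and $\bar a \in E^n$, apply Theorem~\ref{thm:Embedding} over $0$ to the tuples $\varphi\bar a$ and $\psi\bar a$, which have the same type.

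Each $\varphi \in X$ makes $\bG$ an extension of $E$, and we call $\varphi$ \emph{atomic} if this extension is atomic.
The type of $b \in \bG$ in this extension, namely $(a,s) \mapsto \|\varphi a + sb\|$, will be denoted $\tau_b(\varphi)$.
For $b,c \in \bG$ and $g \in \Aut(\bG)$ we have
\begin{gather}
  \label{eq:Tau}
  d\bigl(\tau_b(\varphi),\tau_c(\varphi)\bigr) \leq \|b - c\|,
  \qquad
  \tau_{gb}(g\varphi) = \tau_b(\varphi).
\end{gather}

\begin{lem}
  \label{lem:Open}
  The map $\tau\colon X \times \bG \to \tS_1(E)$, $(\varphi,b) \mapsto \tau_b(\varphi)$, is continuous and open.
\end{lem}
\begin{proof}
  Continuity is clear.
  A basic neighbourhood of $(\varphi,b)$ has the form
  \begin{gather*}
    N = \bigl\{ (\psi,c) : \|\psi a_i - \varphi a_i\| < r \text{ for } i<n, \text{ and } \|c - b\| < r \bigr\}.
  \end{gather*}
  Let $\zeta \in \tS_1(E)$ be realised by $x$ in a separable space $F \supseteq E$.
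  Then $\tp(\bar a,x/0)$ is the semi-norm $(t,s) \mapsto \zeta(t\bar a,s)$, so it depends continuously on $\zeta$.
  For $\zeta = \tau_b(\varphi)$ it equals $\tp(\varphi\bar a,b/0)$, which is isolated by Lemma~\ref{lem:OneVariable}.
  Hence, for all $\zeta$ in some neighbourhood of $\tau_b(\varphi)$,
  \begin{gather*}
    d\bigl(\tp(\bar a,x/0),\tp(\varphi\bar a,b/0)\bigr) < r.
  \end{gather*}
  For such $\zeta$, Theorem~\ref{thm:Embedding} over $0$ gives an embedding $\theta\colon F \to \bG$ with $(\theta\rest_E,\theta x) \in N$, and $\tau$ sends this pair to $\zeta$.
\end{proof}

Say that $\tau_b$ is \emph{$d$-continuous} at $\varphi$ if it is continuous there as a map from $X$ to the metric space $\bigl(\tS_1(E),d\bigr)$.

\begin{lem}
  \label{lem:Continuity}
  The type $\tau_b(\varphi)$ is isolated if and only if $\tau_b$ is $d$-continuous at $\varphi$.
\end{lem}
\begin{proof}
  Isolation implies $d$-continuity because $\tau$ is continuous.
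  Conversely, given $r > 0$, let $W \ni \varphi$ be open with $\diam \tau_b(W) < r$, and let $B(b,r) \subseteq \bG$ be the open ball.
  Then $\tau\bigl(W \times B(b,r)\bigr)$ is a neighbourhood of $\tau_b(\varphi)$ by Lemma~\ref{lem:Open}, and lies within distance $2r$ of $\tau_b(\varphi)$ by \eqref{eq:Tau}.
\end{proof}

\begin{lem}
  \label{lem:Meagre}
  If $\xi \in \tS_1(E)$ is not isolated, then $X_\xi = \{\varphi \in X : \tau_b(\varphi) = \xi \text{ for some } b \in \bG\}$ is meagre.
\end{lem}
\begin{proof}
  The function $u_b(\varphi) = d\bigl(\tau_b(\varphi),\xi\bigr)$ is a supremum of continuous functions, hence lower semi-continuous.
  Its points of discontinuity form a meagre set, since each lies on the boundary of one of the closed sets $\{u_b \leq q\}$, $q \in \bQ$.
  So there is a meagre set $M$ containing the points of discontinuity of all $u_c$, $c \in C$.
  By \eqref{eq:Tau} every $u_b$ is a uniform limit of such functions, and is therefore continuous at each point outside $M$ as well.
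  If $\tau_b(\varphi) = \xi$, then by Lemma~\ref{lem:Continuity} the map $\tau_b$ is not $d$-continuous at $\varphi$, which says exactly that $u_b$ is discontinuous at $\varphi$.
  Thus $X_\xi \subseteq M$.
\end{proof}

\begin{thm}[Ben Yaacov and Henson]
  \label{thm:Main}
  For a separable Banach space $E$, the following are equivalent:
  \begin{enumerate}
  \item There is an atomic embedding of $E$ in $\bG$.
  \item The isolated types are dense in $\tS_n(E)$ for every $n$.
  \item The isolated types are dense in $\tS_1(E)$.
  \end{enumerate}
  When these conditions hold, the atomic embeddings form a single orbit of $\Aut(\bG)$, which is a dense $G_\delta$ subset of $\Emb(E,\bG)$.
  When they fail, every orbit is meagre.
\end{thm}
\begin{proof}
  Let $A \subseteq X$ be the set of atomic embeddings.
  It is invariant, and by Theorem~\ref{thm:Embedding} any two of its members lie in the same orbit.
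  So $A$ is either empty or a single orbit, necessarily dense.
  If $\varphi \notin A$, then by Lemma~\ref{lem:OneVariable} some $\xi = \tau_b(\varphi)$ is not isolated.
  The orbit of $\varphi$ is then contained in $X_\xi$ by \eqref{eq:Tau}, and is meagre by Lemma~\ref{lem:Meagre}.

  By Lemmas~\ref{lem:OneVariable} and~\ref{lem:Continuity}, $A$ is the set of points at which all the maps $\tau_b$ are $d$-continuous.
  It is enough to require this for $b \in C$, again by passage to uniform limits.
  Thus, writing $O_{c,r}$ for the union of all open sets $W \subseteq X$ with $\diam \tau_c(W) \leq 3r$, we have
  \begin{gather*}
    A = \bigcap_{c \in C,\ k \geq 1} O_{c,1/k},
  \end{gather*}
  and $A$ is a $G_\delta$ set.
  It remains to prove the equivalence.

  \imp{i}{ii}
  Identify $E$ with its image under an atomic embedding.
  Any $\xi \in \tS_n(E)$ is realised in an extension of $E$, and therefore, by amalgamation, in an extension of $\bG$.
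  By Lemma~\ref{lem:Approximation}, $\xi$ is a limit of types realised in $\bG$, and these are isolated.

  \imp{ii}{iii}
  Take $n = 1$.

  \imp{iii}{i}
  By the Baire Category Theorem it suffices to show that $O_{c,r}$ meets every non-empty open set $V \subseteq X$.
  The set $\tau\bigl(V \times B(c,r)\bigr)$ is open, so it contains an isolated type $\tau_b(\varphi)$, with $\varphi \in V$ and $\|b - c\| < r$.
  By Lemma~\ref{lem:Continuity} there is an open $W \ni \varphi$ with $\diam \tau_b(W) \leq r$.
  Then $\diam \tau_c(W) \leq 3r$ by \eqref{eq:Tau}, so $\varphi \in O_{c,r}$.
\end{proof}

The generic embedding is also described in \cite[Corollary~2.13]{BH17} as a prime model, and this comes at no further cost.
A Gurarij space $G \supseteq E$ is \emph{prime} over $E$ if every Gurarij space containing $E$ receives an embedding of $G$ which is the identity on $E$.

\begin{cor}
  A Gurarij space $G \supseteq E$ is prime over $E$ if and only if it is separable and atomic over $E$.
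\end{cor}
\begin{proof}
  Sufficiency is Theorem~\ref{thm:Embedding}.
  If $G$ is prime, then every $\varphi \in X$ extends to an embedding $G \to \bG$.
  So $G$ is separable, and $X_\xi = X$ for every $1$-type $\xi$ realised in $G$.
  By Lemmas~\ref{lem:Meagre} and~\ref{lem:OneVariable}, $G$ is atomic.
\end{proof}

\section{The conjugate of a $1$-type as a realisation}
\label{sec:Conjugate}

From now on $E$ is an arbitrary Banach space, and ``type'' means $1$-type over $E$.
We identify $\xi = \tp(x/E)$ with the function $f(a) = \|x - a\|$ on $E$.
Since $\xi(a,s) = |s| f(-a/s)$ for $s \neq 0$, the topology of $\tS_1(E)$ becomes that of point-wise convergence on $E$, and $d$ becomes the uniform distance.
Every type is convex and $1$-Lipschitz, and satisfies
\begin{gather}
  \label{eq:Katetov}
  \|a - b\| \leq f(a) + f(b) \qquad \text{for all } a,b \in E.
\end{gather}

The \emph{conjugate} of a function $f\colon E \to \bR$ will only be considered on the dual ball:
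\begin{gather*}
  f^*(\lambda) = \sup_{a \in E} \bigl( \lambda a - f(a) \bigr), \qquad \lambda \in B(E^*).
\end{gather*}
If $f$ is convex and $1$-Lipschitz, then by the Hahn--Banach Theorem it has a \emph{subgradient} at each point $a$.
This is some $\lambda \in B(E^*)$ such that $f(b) \geq f(a) + \lambda(b-a)$ for all $b$, or equivalently, such that $f^*(\lambda) = \lambda a - f(a)$.

Regard $E$ as a subspace of $\ell_\infty\bigl(B(E^*)\bigr)$ via evaluation.
The first half of the next lemma is the classical argument showing that pairwise intersecting balls in $\ell_\infty$ have a common point (compare Nachbin \cite{Nac50}).

\begin{lem}
  \label{lem:Realisation}
  Let $f\colon E \to \bR$ satisfy \eqref{eq:Katetov}.
  Then $f^* \in \ell_\infty\bigl(B(E^*)\bigr)$ and $\|f^* - a\| \leq f(a)$ for all $a \in E$.
  If $f$ is convex and $1$-Lipschitz, then equality holds.
\end{lem}
\begin{proof}
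  For $\lambda \in B(E^*)$ and $a,b \in E$ we have $\lambda b - f(b) \leq \lambda a + \|a - b\| - f(b) \leq \lambda a + f(a)$.
  Therefore
  \begin{gather*}
    \lambda a - f(a) \leq f^*(\lambda) \leq \lambda a + f(a).
  \end{gather*}
  The left-hand inequality is an equality when $\lambda$ is a subgradient of $f$ at $a$.
\end{proof}

The second item below recovers \cite[Lemma~1.2]{Ben14}.

\begin{cor}
  \label{cor:Realisation}
  \begin{enumerate}
  \item Every function satisfying \eqref{eq:Katetov} lies above a type.
  \item A convex $1$-Lipschitz function is a type as soon as it satisfies \eqref{eq:Katetov}, and in particular as soon as it lies above a type.
  \item For types $f$ and $g$ we have $d(f,g) = \|f^* - g^*\|$.
  \end{enumerate}
\end{cor}
\begin{proof}
  For the first two items, consider $\tp(f^*/E)$.
  In the third, $\geq$ follows from the definition of the conjugate, and $\leq$ holds because $f^*$ and $g^*$ realise $f$ and $g$.
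\end{proof}

\section{Characterising isolated types}
\label{sec:Isolated}

For a type $f$ and a non-empty compact convex set $K \subseteq E$, let
\begin{gather*}
  f_K(a) = \min_{b \in K} \bigl( f(b) + \|a - b\| \bigr).
\end{gather*}
This function is convex and $1$-Lipschitz, lies above $f$, and agrees with $f$ on $K$.
By Corollary~\ref{cor:Realisation}(ii) it is a type.
The sets $K$ are directed by inclusion, and $f_K$ decreases to $f$ point-wise as $K$ increases.

\begin{dfn}
  \label{dfn:LocalExtreme}
  A type $f$ is \emph{local} if $f_K \to f$ uniformly.
  It is \emph{$\partial$-extreme} if every type $g \leq f$ satisfies $g^* = f^*$ on $\partial B(E^*)$.
\end{dfn}

Both notions come from \cite[Section~5]{BH17}.
The definition of locality given there allows $f$ to be approximated by functions $k_K$, where $k$ is any convex $1$-Lipschitz function satisfying \eqref{eq:Katetov} on $K$.
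This makes no difference: if $d(k_K,f) \leq \varepsilon$, then $f \leq k + \varepsilon$ on $K$, so $f_K \leq k_K + \varepsilon \leq f + 2\varepsilon$.

The next lemma, which is \cite[Lemma~5.2]{BH17}, serves only to express locality in terms of the conjugate.

\begin{lem}
  \label{lem:Local}
  A type $f$ is local if and only if $f^*$ is continuous on $B(E^*)$.
\end{lem}
\begin{proof}
  The functions $(f_K)^*(\lambda) = \max_{b \in K} \bigl( \lambda b - f(b) \bigr)$ are continuous on the compact space $B(E^*)$, and increase to $f^*$.
  By Dini's Theorem, the convergence is uniform if and only if $f^*$ is continuous.
  Now apply Corollary~\ref{cor:Realisation}(iii).
\end{proof}

The equivalence of the first and last conditions below is \cite[Theorem~5.7]{BH17}, and the middle one appears in the course of its proof.

\begin{thm}[Ben Yaacov and Henson]
  \label{thm:Isolated}
  For a type $f$ over a Banach space $E$, the following are equivalent:
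  \begin{enumerate}
  \item The type $f$ is isolated.
  \item The type $f$ is local, and for every type $g \leq f$ we have $f(a) - g(a) \to 0$ as $\|a\| \to \infty$.
  \item The type $f$ is local and $\partial$-extreme.
  \end{enumerate}
\end{thm}
\begin{proof}
  \imp{i}{ii}
  The types $f_K$ converge to $f$ point-wise, hence uniformly, so $f$ is local.
  Let $g \leq f$ be a type.
  For $0<t<1$ the function $\max(g,tf)$ is a type, by Corollary~\ref{cor:Realisation}(ii).
  As $t \to 1$ it converges to $f$ point-wise, hence uniformly.
  Given $\varepsilon > 0$, fix $t<1$ with $\max(g,tf) \geq f - \varepsilon$.
  Since $f(a) \geq \|a\| - f(0)$, outside some ball we have $tf < f - \varepsilon$, and therefore $g \geq f - \varepsilon$.

  \imp{ii}{iii}
  Let $g \leq f$ be a type, so $g^* \geq f^*$, and let $\|\lambda\| = 1$.
  Choose $v_k \in E$ with $\|v_k\| = k$ and $\lambda v_k \geq k - 1/k$.
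  For each $a \in E$, as $k \to \infty$,
  \begin{gather*}
    f^*(\lambda)
    \geq \lambda(a + v_k) - f(a + v_k)
    = \lambda(a + v_k) - g(a + v_k) - o(1)
    \geq \lambda a - g(a) - o(1),
  \end{gather*}
  where the last step uses $g(a + v_k) \leq g(a) + k$.
  Hence $f^*(\lambda) \geq g^*(\lambda)$.

  \imp{iii}{i}
  Given $\varepsilon > 0$, choose $K$ with $f_K \leq f + \varepsilon$.
  Since $K$ is compact and types are $1$-Lipschitz, the types $g$ with $|g - f| \leq \varepsilon$ on $K$ form a neighbourhood of $f$.
  We show that each of them satisfies $d(f,g) \leq 3\varepsilon$.

  First, $g \leq g_K \leq f_K + \varepsilon \leq f + 2\varepsilon$.
  It follows that $f(a) + g(b) + 2\varepsilon \geq g(a) + g(b) \geq \|a - b\|$ for all $a$ and $b$, so $\min(f,g + 2\varepsilon)$ satisfies \eqref{eq:Katetov}.
  By Corollary~\ref{cor:Realisation}(i) it lies above a type $h$.
  As $h \leq f$, we have $h^* = f^*$ on $\partial B(E^*)$.

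  It remains to bound $g(a)$ from below for $a \notin K$.
  Let $\lambda$ be a subgradient of $f_K$ at $a$, and let $b \in K$ attain the minimum defining $f_K(a)$.
  Then $\lambda(a - b) \geq f_K(a) - f_K(b) = \|a - b\| > 0$, so $\|\lambda\| = 1$.
  Since $f^* \leq (f_K)^* + \varepsilon$, we conclude that
  \begin{gather*}
    g(a) + 2\varepsilon
    \geq h(a)
    \geq \lambda a - h^*(\lambda)
    = \lambda a - f^*(\lambda)
    \geq \lambda a - (f_K)^*(\lambda) - \varepsilon
    = f_K(a) - \varepsilon.
  \end{gather*}
  As $f_K \geq f$, this gives $g(a) \geq f(a) - 3\varepsilon$.
\end{proof}

\end{document}
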